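\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\note}[1]{\par\noindent\qquad$\blacktriangleright$ #1\par\smallskip}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Optimal bounds for the genus of a normal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed, connected, orientable normal surface with $q\ge1$ quadrilaterals in a compact, orientable 3--manifold has genus at most $2q-1$, and that this value is attained for every $q$ in every such manifold. In particular, the bound $2g\le 3q$ of Jaco, Johnson, Spreer and Tillmann fails for all $q\ge3$; a refinement of our bound improves on it whenever at most one quadrilateral is isolated. For simplicial triangulations we determine the largest genus up to an additive constant, which disproves the conjectured bound $q\ge3g$. We also find the optimal linear bound on the genus in terms of the number of vertices.
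\end{abstract}

\maketitle

\section{Introduction}

A normal surface, in the sense of Kneser and Haken~\cite{Haken}, meets the tetrahedra of a triangulated 3--manifold in triangles and quadrilaterals. Triangles alone can only form vertex links, so one expects the genus $g$ of a closed, connected, orientable normal surface to be controlled by its number $q$ of quadrilaterals. Kalelkar~\cite{Kalelkar} proved that $2g\le7q$. The main theorem of Jaco, Johnson, Spreer and Tillmann~\cite[Theorem~3]{JJST} asserts that $2g\le3q$, and they give examples of equality with $q=2$.

In this paper we determine the largest possible genus for each $q\ge1$. The answer comes from a finer inequality. If the union of the quadrilaterals has $k$ connected components, then
\[
g\;\le\;q+k-1\;\le\;2q-1 .
\]
Equality holds on the left for every pair $1\le k\le q$ in some triangulation of any given compact, orientable 3--manifold. The inequality $2g\le3q$ is therefore false for every $q\ge3$. For instance, there is a 19--tetrahedron triangulation of $S^3$ containing a normal surface of genus five with three quadrilaterals; Remark~\ref{rem:gap} identifies the step in \cite{JJST} that fails for it. On the other hand, our inequality is stronger than $2g\le3q$ whenever at most one quadrilateral is disjoint from all the others. For surfaces that are fundamental in quadrilateral coordinates it gives $g\le q$. We also obtain bounds for one-sided surfaces and for surfaces with boundary, again sharp for every $q$.

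For simplicial triangulations, the bound $6g\le7q$ is given in \cite[Corollary~13]{JJST}, where Spreer's much stronger conjecture $3g\le q$ is recorded (see \cite{Spreer} and \cite[Remark~14 and Example~4]{JJST}). We prove
\[
g\;\le\;\tfrac76\,q-\sqrt{8q+1}\qquad(q\ge300),
\]
with equality for infinitely many $q$. So the conjecture fails and the constant $7/6$ is optimal. These bounds are proved in Section~\ref{sec:bounds}, and all constructions are collected in Section~\ref{sec:examples}.

The method has two further applications.

\smallskip
$\blacktriangleright$ If the manifold $M$ is closed and the surface has at most one disc in each tetrahedron, as do the slicings of \cite{Spreer}, then $g\le q+b_1(M)$; see \S\ref{sec:slicings}. The coefficient of $q$ is optimal for simplicial triangulations of each $M$. In particular, the conjecture already fails in $S^3$.

\smallskip
$\blacktriangleright$ In connection with the polyhedral realisation problem, it is shown in \cite[Theorem~28]{JJST} that a normal surface with $f_0$ vertices in a simplicial triangulation satisfies $2g<7f_0$. In Section~\ref{sec:vertices} we improve this to $g\le f_0-2$. Here too the coefficient is optimal.

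\smallskip
Our examples do not conflict with the bounds in \cite{JJST} for incompressible surfaces and splitting surfaces, on which the results of that paper about minimal triangulations are based.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triangulations and normal surfaces}

We follow the conventions of \cite{JJST}. Throughout, $M$ is a compact, connected, orientable 3--manifold with a triangulation, which may be singular unless it is called simplicial. A normal surface $S$ carries a cell structure whose edges are normal arcs and whose 2--cells are normal triangles and quadrilaterals. We write $q=q(S)$ for the number of quadrilaterals.

The numbers of quadrilaterals of each type form a vector $x(S)$. It is \emph{admissible}, meaning non-negative with at most one non-zero entry per tetrahedron. It also satisfies the \emph{$Q$--matching equations}, which say that each edge of $M$ meets as many quadrilateral corners of positive slope as of negative slope. Conversely, each admissible integral solution is the vector of a unique normal surface without vertex linking components \cite{Tollefson,Tillmann}. We call $S$ \emph{$Q$--fundamental} if $x(S)$ is non-zero and is not a sum of two non-zero admissible integral solutions.

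If each vertex of $M$ is labelled positive or negative, then the normal surface that meets each edge with differently labelled ends once, and no other edge, is called a \emph{slicing}.

\subsection{The short and the long subcomplex}

For the rest of this section, let $S$ be closed and transversely oriented. As in \cite{CT,JJST}, a normal arc is \emph{short} if the corner of the face that it cuts off lies on its positive side, and \emph{long} otherwise. The sides of a triangle are all short or all long. The sides of a quadrilateral are alternately short and long.

Let $S_+$ be the subcomplex consisting of the short arcs, their endpoints, and the triangles with short sides. Define $S_-$ in the same way using long arcs. Reversing the transverse orientation exchanges $S_+$ and $S_-$. For slicings, these complexes are unions of Spreer's \emph{traces} \cite{Spreer}; compare also the \emph{vistas} of \cite{JJST}.

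Each cell of $S_+$ lies in a simplex of one dimension more, and cuts off a corner of that simplex on its positive side. Corners of simplices correspond to cells of vertex links, so we obtain a cellular map $\pi$ from $S_+$ to the union of the vertex links. The next lemma extends Kalelkar's argument \cite{Kalelkar} for the planarity of regions of triangles.

\begin{lemma}\label{lem:planar}
The map $\pi$ embeds each component $C$ of $S_+$ in a vertex link, and a regular neighbourhood of $C$ in $S$ is planar. The same holds for $S_-$.
\end{lemma}

\begin{proof}
Define the \emph{depth} of a cell of $S_+$ to be the number of other cells of $S$ of the same dimension in the corner that it cuts off. These cells are all parallel to the given one, so a cell has the same depth as each of its faces. Hence depth is constant on $C$. A cell is determined by its depth and its image under $\pi$, so $\pi$ is injective on $C$. At a vertex $x$ of $C$, both $S$ and the vertex link are transverse to the edge of $M$ through $x$, and they meet the faces around this edge in the same cyclic order. The embedding therefore extends to a regular neighbourhood of $C$. Vertex links are spheres or discs.
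\end{proof}

\subsection{Clusters and holes}\label{sec:holes}

A \emph{cluster} of a normal surface is a connected component of the union of its closed quadrilaterals. Thus two quadrilaterals with a common vertex lie in the same cluster. The number of clusters is denoted $k=k(S)$.

As one walks around a vertex $x$ of $S$, the arcs change between short and long precisely at the quadrilateral corners. So the number $d(x)$ of quadrilateral corners at $x$ is even. If it is positive, these corners divide the arcs at $x$ into $d(x)/2$ \emph{short fans} and $d(x)/2$ \emph{long fans}, which alternate. The slope of a corner records whether the walk passes from short to long or from long to short, so slopes alternate as well. This proves:

\begin{lemma}\label{lem:cluster}
The quadrilaterals of any one cluster satisfy the $Q$--matching equations.\qed
\end{lemma}

A \emph{hole} of $S_\pm$ is a boundary curve of a regular neighbourhood of $S_\pm$ in $S$. A hole of $S_+$ alternately runs inside a quadrilateral along a short side and turns about a vertex across a long fan. Its \emph{length} is the number of quadrilateral sides along which it runs. The lengths of the holes of $S_+$ add up to $2q$, and likewise for $S_-$.

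Let $c$ be the total number of components of $S_+$ and of $S_-$, let $h$ be their total number of holes, and let $v$ be the number of vertices with $d(x)>0$. These $v$ vertices make up $S_+\cap S_-$, and the complement of $S_+\cup S_-$ consists of the open quadrilaterals. Lemma~\ref{lem:planar} gives $\chi(S_+)+\chi(S_-)=2c-h$, and so
\begin{equation}\label{eq:chi}
\chi(S)=2c-h-v+q .
\end{equation}

\section{Bounds on genera of normal surfaces}\label{sec:bounds}

\subsection{Closed normal surfaces}

\begin{theorem}[Bound for closed normal surfaces]\label{thm:main}
Let $S$ be a closed, connected, orientable normal surface in $M$, with $q\ge1$ quadrilaterals forming $k$ clusters. Then
\[
g(S)\le q+k-1,\qquad\text{and in particular}\qquad g(S)\le 2q-1 .
\]
\end{theorem}

\note{Example~\ref{ex:sharp} attains $g=q+k-1$ for all $1\le k\le q$, in every $M$.}

\begin{proof}
Choose a transverse orientation. We bound $h+v$ by building a second closed surface, using the standard description of a surface by involutions. Let $\Omega$ be the set of the $4q$ quadrilateral corners. For $\omega\in\Omega$, let $\sigma_+\omega$ be the corner of the same quadrilateral at the other end of the short side at $\omega$. Let $\tau_+\omega$ be the corner at the same vertex on the other side of the short fan adjacent to $\omega$. Define $\sigma_-$ and $\tau_-$ in the same way using long sides and long fans. These are four involutions without fixed points. By \S\ref{sec:holes}, their orbits have the following meaning.
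\begin{center}
\begin{tabular}{|c|l|}
\hline
group & orbits\\ \hline
$\langle\sigma_+,\sigma_-\rangle$ & quadrilaterals\\
$\langle\sigma_-,\tau_+\rangle$ & holes of $S_-$\\
$\langle\tau_+,\tau_-\rangle$ & vertices with $d(x)>0$\\
$\langle\tau_-,\sigma_+\rangle$ & holes of $S_+$\\
$\langle\sigma_+,\sigma_-,\tau_+,\tau_-\rangle$ & clusters\\ \hline
\end{tabular}
\end{center}
Take a square with sides labelled $\sigma_+,\sigma_-,\tau_+,\tau_-$ in this cyclic order, and one copy of it for each $\omega\in\Omega$. For each label $\iota$, glue side $\iota$ of copy $\omega$ to side $\iota$ of copy $\iota\omega$ by the identity. The result is a closed surface $\Sigma$ with $k$ components, $4q$ faces and $8q$ edges. Its vertices correspond to the orbits in the first four rows of the table. Hence
\[
\chi(\Sigma)=(q+h+v)-8q+4q=h+v-3q .
\]
Adding this to \eqref{eq:chi} gives the identity
\[
\chi(S)+\chi(\Sigma)=2c-2q .
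\]
Since $\chi(\Sigma)\le2k$, we obtain
\begin{equation}\label{eq:fine}
g(S)\le q+k+1-c .
\end{equation}
Both $S_+$ and $S_-$ are non-empty, so $c\ge2$.
\end{proof}

\subsection{Consequences}

Call a quadrilateral \emph{isolated} if it is a cluster by itself.

\begin{corollary}[Bound in terms of isolated quadrilaterals]\label{cor:isolated}
If $S$ is as in Theorem~\ref{thm:main} and has $i$ isolated quadrilaterals, then $2g(S)\le3q+i-2$.
\end{corollary}

\note{So $2g\le3q$ holds if $i\le2$, and strictly so if $i\le1$.}

\begin{proof}
All other clusters contain at least two quadrilaterals, whence $2k\le q+i$.
\end{proof}

\begin{corollary}[Bound for fundamental and vertex surfaces]\label{cor:fundamental}
Let $S$ be as in Theorem~\ref{thm:main}. If $S$ is $Q$--fundamental, then $g(S)\le q$. If $x(S)$ lies on an extremal ray of the cone of non-negative solutions to the $Q$--matching equations, then $g(S)\le q+1$.
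\end{corollary}

\note{Example~\ref{ex:fixed} shows that the coefficient of $q$ is optimal.}

\begin{proof}
By Lemma~\ref{lem:cluster}, $x(S)$ is a sum of $k$ non-zero admissible integral solutions. In the first case this forces $k=1$. In the second, write $x(S)=m\,x(S_0)$, where $x(S_0)$ is primitive and $S_0$ has no vertex linking component. Each summand is a positive integral multiple of $x(S_0)$, so $k\le m$. By uniqueness $S=mS_0$, and since $S$ is connected, $m\le2$.
\end{proof}

\begin{corollary}[Bound for arbitrary normal surfaces]\label{cor:general}
Let $S$ be a connected normal surface in $M$ with $q\ge1$ quadrilaterals forming $k$ clusters. Then
\[
-\chi(S)\le2q+2k-\varepsilon\le4q-\varepsilon,
\]
where $\varepsilon=4$ if $S$ is closed and two-sided, $\varepsilon=1$ if $S$ has boundary and is one-sided, and $\varepsilon=2$ in the other two cases.
\end{corollary}

\note{Example~\ref{ex:general} attains $-\chi=4q-\varepsilon$ in all four cases, for every $q$.}
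\note{These bounds replace \cite[Corollaries~4 and~5]{JJST}, which fail for $q\ge2$.}

\begin{proof}
The closed two-sided case is Theorem~\ref{thm:main}. As in \cite{JJST}, we reduce to it by replacing a one-sided surface $S$ with $2S$, and by doubling $M$ and $S$ along the boundary if $\partial S\ne\emptyset$. Each operation gives a connected surface, doubles $\chi$ and $q$, and at most doubles $k$.
\end{proof}

\subsection{Simplicial triangulations}

\begin{theorem}[Bound for simplicial triangulations]\label{thm:simplicial}
Let $S$ be a closed, connected, orientable normal surface with $q\ge300$ quadrilaterals in a simplicial triangulation of $M$. Then
\[
g(S)\le\tfrac76\,q-\sqrt{8q+1}.
\]
\end{theorem}

\note{Example~\ref{ex:steiner} gives equality whenever $q=\binom n2$ with $n\equiv1,4\pmod{12}$.}

\begin{proof}
Vertex links are now simplicial. By Lemma~\ref{lem:planar}, there is therefore no hole of length one, and the holes of length two correspond to the components of $S_\pm$ that consist of a single arc. Let $s_\pm$ be the number of these components and $a_\pm$ the number of other components of $S_\pm$. Let $E_\pm$ be the sum of $\ell-3$ over all holes of $S_\pm$ of length $\ell\ge3$. Put
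\[
s=s_++s_-,\qquad W=2q-v=\sum_{d(x)>0}\Big(\frac{d(x)}2-1\Big)\ge0 .
\]
Then $c=a_++a_-+s$ and $3h=4q+s-E_+-E_-$. Substituting in \eqref{eq:chi} gives
\begin{equation}\label{eq:t}
g(S)=\frac{7q}6+1-t_+-t_-,\qquad\text{where}\quad
t_\pm=a_\pm+\frac{E_\pm}6+\frac{5s}{12}+\frac W4 .
\end{equation}
To bound $t_+$ from below, we show that a complex with few components cannot have many holes of length three.

Let $H$ be a hole of length three of a component $C$ of $S_+$, and suppose that $\pi(C)$ lies in the link of the vertex $u$. If this link is a disc, cap it off to a sphere. Then $H$ corresponds to a component $D_H$ of the complement of $\pi(C)$, bounded by a 3--cycle. Since $C$ is connected, different holes of $C$ give different components.

A quadrilateral side along $H$ maps to an edge $yz$ of the link, and its quadrilateral lies in a tetrahedron $ubyz$, where it separates $ub$ from $yz$. We call $b$ an \emph{apex} of $H$, and claim that $b\in D_H$. The interior of the triangle $byz$ of the link lies in $D_H$. The edge $by$ is not in $\pi(C)$, because the arc of $S$ in the face $uby$ at the vertex of $C$ on $uy$ is a long side of the quadrilateral. So $b$ is not the third vertex of the 3--cycle, and the claim follows.

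The opposite short side of the quadrilateral lies in a component $C'\ne C$ that maps to the link of $b$. Choose one such quadrilateral side for each pair $(H,b)$. The ordered pair $(C,C')$ determines $b$, and by the claim it then determines $H$. The component $C$ is not a single arc. A single arc occurs at most twice as $C'$, since it borders only two quadrilaterals. Hence there are at most $a_+(a_+-1)+2s_+$ pairs $(H,b)$.

Suppose that two sides along $H$ have the same apex $b$. They meet at a vertex of $S$, say on the edge $uy$. Both quadrilaterals have a long side at this vertex in the face $uby$, so the long fan between them is a single arc. Thus, if $r(H)$ of the three fans crossed by $H$ are single arcs, then $H$ has at least $3-r(H)$ apexes.

The sum of all $r(H)$ is at most twice the number of long arcs with quadrilaterals on both sides. If $d(x)=2$ at both ends of such an arc, then it is a component of $S_-$. Otherwise it is one of the $d(x)/2\le 2(d(x)/2-1)$ long fans at a vertex with $d(x)\ge4$. So $\sum r(H)\le2s_-+4W$. If $S_+$ has $h_3$ holes of length three, it follows that
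\[
3h_3\le a_+(a_+-1)+2s+4W .
\]
Adding up the lengths of all holes of $S_+$, and using $\ell\le4(\ell-3)$ for $\ell\ge4$, we get
\[
2q\le 2s_++3h_3+4E_+\le a_+(a_+-1)+4(s+W+E_+)\le a_+(a_+-1)+24(t_+-a_+).
\]
Let $n=(1+\sqrt{8q+1})/2$, so that $n(n-1)=2q$ and $n\ge25$. If $t_+<n$, then $a_+<n$, and the right hand side is at most $(n-1)t_+<2q$. This is a contradiction, so $t_+\ge n$. By symmetry $t_-\ge n$, and \eqref{eq:t} gives the result.
\end{proof}

\subsection{Surfaces with at most one disc in each tetrahedron}\label{sec:slicings}

By Example~\ref{ex:sharp}, no hypothesis on the topology of $M$ alone can improve Theorem~\ref{thm:main}. For slicings the situation is different.

\begin{theorem}[Bound in terms of the Betti number]\label{thm:betti}
Suppose that $M$ is closed, and that the connected, orientable normal surface $S$ has at most one disc in each tetrahedron. Then
\[
g(S)\le q+b_1(M).
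\]
\end{theorem}

\note{Example~\ref{ex:fixed} gives slicings with $g=q-O(\sqrt q)$ in every closed $M$.}

\begin{proof}
We may assume $q\ge1$. By \eqref{eq:fine} it suffices to show that $c\ge k+1-b_1(M)$. Orient $M$ and use rational cellular chains. For a quadrilateral $Q$ in the tetrahedron $\Delta$, let $z_Q$ be the part of the chain $\partial\Delta$ given by the two faces containing the short sides of $Q$. Then $\partial z_Q$ is the sum of the four edges met by $Q$, with signs given by the slopes. Let $a$ be a rational function on the quadrilaterals that is constant on each cluster. Since slopes alternate around each vertex of $S$, the chain $z(a)=\sum a(Q)z_Q$ is a cycle. So the space $U$ of pairs $(a,f)$, where $f$ is a 3--chain with $\partial f=z(a)$, has dimension at least $k-b_2(M)+1=k+1-b_1(M)$.

Given $(a,f)\in U$, label the sides of the disc in $\Delta$ with the coefficient $f(\Delta)$, except that the short sides of a quadrilateral $Q$ are labelled $f(\Delta)-a(Q)$. The equation $\partial f=z(a)$ implies that each arc receives the same label from both sides. All quadrilaterals at a vertex have the same value of $a$. Walking around the vertex, we see that its short arcs all have one label, and so do its long arcs. Hence labels are constant on the components of $S_+$ and of $S_-$, and define a linear map $U\to\mathbb Q^c$. If all labels vanish, then $a=0$; so $f$ is constant, and therefore zero. Thus $\dim U\le c$.
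\end{proof}

\begin{question}
Fix a closed $M$ and allow all closed, connected, orientable normal surfaces in simplicial triangulations of $M$. What is the upper limit of $g/q$ as $q\to\infty$? Our results only place it between $1$ and $7/6$.
\end{question}

\section{The polyhedral realisation problem}\label{sec:vertices}

It is shown in \cite[Section~5]{JJST} that normal surfaces cannot supply polyhedral surfaces in $\mathbb R^3$ whose genus grows faster than linearly in the number of vertices. Lemma~\ref{lem:planar} gives the best constant in this obstruction for general simplicial triangulations.

\begin{theorem}[Bound in terms of vertices]\label{thm:vertices}
Let $S$ be a closed, connected, orientable normal surface with $f_0$ vertices in a simplicial triangulation of $M$. Then $g(S)\le f_0-2$.
\end{theorem}

\note{Example~\ref{ex:vertices} gives surfaces with $g/f_0\to1$.}

\begin{proof}
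Suppose $S$ has $f_1$ arcs and $f_2$ discs. By Lemma~\ref{lem:planar}, the short arcs form a simple planar graph on the $f_0\ge3$ vertices of $S$, and so do the long arcs. Hence $f_1\le6f_0-12$. Each disc has at most four sides, so $f_2\ge f_1/2$. Thus $2-2g(S)\ge f_0-f_1/2\ge6-2f_0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Singular triangulations}

\begin{example}[$g=q+k-1$ in every manifold]\label{ex:sharp}
We use two blocks. Each is a tetrahedron $0123$ with one face pairing:
\[
A\colon\ (012)\to(301),\qquad\qquad B\colon\ (012)\to(013).
\]
Block $A$ is the one-tetrahedron solid torus, which also appears twice in \cite[Example~5]{JJST}. Adding the pairing $(023)\to(123)$ turns $A$ and $B$ into the two well-known one-tetrahedron triangulations of $S^3$.

In either block, place one triangle at vertex $0$, one triangle at vertex $1$, and one quadrilateral separating $01$ from $23$. The faces $(012)$ and $(013)$ then contain one arc of each type, so the discs match across the pairing. The free faces $(023)$ and $(123)$ each contain two arcs, both cutting off the first vertex.

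Suppose $F=uxy$ is a face in the interior of $M$ with three distinct vertices, and that a normal surface meets $F$ in exactly two arcs, both cutting off $u$. To \emph{insert} a block, cut $M$ along $F$ and glue $(023)$ and $(123)$ to the two copies of $(uxy)$.

This does not change the manifold. Indeed, $F$ is an embedded disc, so cutting along it amounts to removing an open ball from $M$. The block is obtained from $S^3$ by thickening the interior of a face to a pillow and removing the interior of the pillow. The insertion replaces this pillow with the punctured copy of $M$, and so yields $S^3\#M$.

The normal surface extends over the block. In both cases the edges $ux$ and $uy$ become one edge, so four vertices of the surface become two. Three discs and five arcs are added. The remaining effects are as follows.
\begin{itemize}
\item In block $A$, the edge $01$ is identified with $ux$, so $\chi$ drops by $4$. The vertices $x$ and $y$ are identified with $u$. The quadrilateral is attached to the outer arc of $F$ and to both triangles, which are attached to the inner arc.
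\item In block $B$, the edge $01$ is new and carries two vertices of the surface, so $\chi$ drops by $2$. The vertices $x$ and $y$ are identified with each other, but not with $u$.
\end{itemize}

Now let $1\le k\le q$. By subdividing, choose a simplicial triangulation of $M$ with a vertex $u$ whose closed star lies in the interior, and whose link contains $k$ disjoint non-trivial paths with $q$ edges in total. Start with two parallel copies of the sphere linking $u$. For each path $x_0x_1\dots x_m$, insert blocks in the faces $ux_0x_1,\dots,ux_{m-1}x_m$ in this order, using $A$ for the last face and $B$ for the others. Each face still has three distinct vertices when it is used. We obtain a triangulation of $M$ and a normal surface $S$ with $q$ quadrilaterals and
\[
\chi(S)=4-4k-2(q-k)=4-2q-2k .
\]
The paths do not separate the link, and any block $A$ joins the two spheres, so $S$ is connected. It meets every edge in an even number of points, so it is separating and hence orientable. Consecutive quadrilaterals along a path share a vertex, while quadrilaterals from different paths meet different edges of $M$. So $S$ has $k$ clusters and genus $q+k-1$.
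\end{example}

\begin{remark}\label{rem:gap}
For a concrete instance, take the boundary of the cross-polytope with vertices $\pm e_1,\dots,\pm e_4$, and insert block $A$ in the three faces
\[
(e_4,e_1,e_2),\qquad(e_4,-e_1,e_3),\qquad(e_4,-e_2,-e_3).
\]
This gives a triangulation of $S^3$ with $2$ vertices, $21$ edges and $19$ tetrahedra. The surface has $6$ vertices, $39$ arcs, $22$ triangles and $3$ quadrilaterals. Hence $\chi=-8$ and $2g=10>9=3q$.

Both proofs of $2g\le3q$ in \cite{JJST} begin by shrinking edges so as to join up the boundary components of each triangle region, and they assume that the surface is unchanged by this. Our surface has two triangle regions, with six and three boundary components, so $5+2$ edges would have to be shrunk. Seven edges on six vertices contain a cycle, and shrinking them changes the topology.
\end{remark}

\begin{example}[One-sided surfaces and surfaces with boundary]\label{ex:general}
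In a sufficiently subdivided simplicial manifold, take vertices $u$ and $u'$ that are either equal or have disjoint closed stars, and that lie either both in the interior or both in the boundary. The union $L$ of their vertex linking surfaces consists of two spheres, one sphere, two discs or one disc.

Choose faces $uxy$ and $u'x'y'$, where $x,y,x',y'$ are distinct interior vertices. Cut along both faces and add a tetrahedron $0123$. Glue $(023)$ and $(123)$ to the copies of $(uxy)$, and $(201)$ and $(301)$ to the copies of $(u'x'y')$, assigning the copies so as to respect orientations. The four oriented edges $ux$, $uy$, $x'u'$, $y'u'$ become one. The vertices $x,y$ are identified with $u'$, and $x',y'$ with $u$. So the Euler characteristic of the triangulation changes by $-4+3+2-1=0$, and its boundary is unchanged. A closed 3--dimensional pseudo-manifold of Euler characteristic zero is a manifold. Applying this to the result, or to its double, shows that we again have an orientable manifold.

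Extend $L$ by the quadrilateral separating $01$ from $23$. This removes three vertices and adds two arcs and one disc, so $\chi$ drops by $4$. Doing this $q$ times, with disjoint quadruples $x,y,x',y'$, gives a connected normal surface $S$ with $-\chi(S)=4q-\chi(L)$. If $u\ne u'$, then $S$ is two-sided: orient its triangles towards $u$ and away from $u'$. If $u=u'$, then $S$ is one-sided, since a transverse orientation would make all four sides of a quadrilateral short, or all long. In each case $\chi(L)$ is the number $\varepsilon$ of Corollary~\ref{cor:general}.
\end{example}

\subsection{Simplicial triangulations}

\begin{example}[Equality in Theorem~\ref{thm:simplicial}]\label{ex:steiner}
Let $n\ge4$ and $n\equiv1,4\pmod{12}$. By Hanani's theorem~\cite{Hanani}, there is a family of $m=n(n-1)/12$ four-element subsets of $\{1,\dots,n\}$ such that each pair lies in exactly one of them.

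For each set $I$ in the family, let $X_I$ be the boundary of a 4--dimensional cross-polytope with positive vertices $i^+$ and negative vertices $i^-$, for $i\in I$, where $i^+$ and $i^-$ are antipodal. Its slicing is a cuboctahedron, with six quadrilaterals (compare \cite[Section~2]{Spreer}). Each of the eight vertices $z$ spans a tetrahedron with its three neighbours of opposite sign. Make three successive stellar subdivisions of tetrahedra inside it, so as to create a tetrahedron $\Delta_{I,z}$ spanned by $z$ and the three new vertices. Give the new vertices the sign opposite to that of $z$. The slicing is still a sphere with six quadrilaterals.

For each of the $2n$ symbols $z=i^\pm$, take a simplicial 3--sphere $Y_z$ with one vertex called $z$ and all other vertices of the opposite sign. Its slicing is the sphere linking $z$. Choose $Y_z$ to contain tetrahedra $\Delta'_{I,z}$, one for each $I\ni i$, that contain $z$ and are otherwise pairwise disjoint. For all $I$ and $z$, remove the interiors of $\Delta_{I,z}$ and $\Delta'_{I,z}$, and identify their boundaries by an orientation reversing simplicial map fixing $z$.

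Performed one at a time, these are connected sums or handle additions along disjoint tetrahedra. So the result is a closed, connected, orientable manifold, and each piece embeds in it. Two pieces $Y_z$ have no common vertex. The common vertices of $X_I$ and $Y_z$, if any, are those of the tetrahedron along which they are glued. Two pieces $X_I$ have at most a pair $i^+,i^-$ in common, and this pair spans no edge. Hence the triangulation is simplicial.

Its slicing is connected, and arises from $m+2n$ spheres by $8m$ gluings along triangles. Therefore
\[
q=6m=\binom n2,\qquad g=8m-(m+2n)+1=\tfrac76\,q-\sqrt{8q+1}.
\]
For $n=13$ we get $q=78$ and $g=66$, and for $n=25$ we get $q=300$ and $g=301$.

The construction also works for any subfamily containing all the sets through one point, and gives $g=7m-2n+1$ if $m$ sets are used. Given a large $q$, take $m=\lfloor q/6\rfloor$ and the least admissible $n$ with $\binom n2\ge q$. Together with Theorem~\ref{thm:simplicial}, this shows that the largest genus attainable with at most $q$ quadrilaterals in a simplicial triangulation is $\frac76q-\sqrt{8q}+O(1)$.
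\end{example}

\begin{example}[Slicings with $g=q-O(\sqrt q)$ in every closed manifold]\label{ex:fixed}
Let $P$ be a simplicial 2--sphere with $q$ edges and all vertex degrees at most six; such spheres exist for arbitrarily large $q$. Let $P^*$ be the dual cell decomposition. Place $P$ and $P^*$ on the two ends of $S^2\times[0,1]$, and decompose this product into the joins $\rho*\rho^*$ of dual cells. The 1--skeleton $G$ has $q+2$ vertices and bounded degree.

A colouring of a graph is \emph{harmonious} if adjacent vertices have different colours and each pair of colours occurs on at most one edge. A graph of bounded degree with $N$ vertices has such a colouring with $O(\sqrt N)$ colours \cite{LM}. Colour $G$ harmoniously with $r=O(\sqrt q)$ colours, none of which is used on both $P$ and $P^*$. Note that a vertex and its neighbours have pairwise distinct colours.

For each vertex $z$ of $G$, triangulate the dual 2--cell $z^*$, without subdividing its boundary or adding diagonals, so that some triangle $t_z$ lies in its interior. Triangulate $z*z^*$ by coning. Attach a ball $B_+$ along $P$ and a punctured copy $B_-$ of $M$ along $P^*$, which gives $M$. All vertices in $B_+$ will be positive and all vertices in $B_-$ negative. The slicing is a sphere with one quadrilateral for each edge of $P$.

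For a colour class $Z$, the triangles $t_z$, $z\in Z$, all lie in the boundary of the same $B_\pm$. In it choose a thickened tree $U_Z$ that meets the boundary precisely in these triangles. Take the balls $U_Z$ pairwise disjoint, and triangulate the frontier $F_Z$ of each, a planar surface, with $\partial F_Z$ as a full subcomplex. Replace the ball $U_Z\cup\bigcup_{z\in Z}z*t_z$ by the cone over $F_Z$, identifying all $z\in Z$ with the cone point. Topologically this collapses a tame tree to a point, so the manifold is still $M$.

Extend the triangulation over what remains of $B_\pm$, and take two derived subdivisions of these remainders relative to their boundaries. The boundaries are then full, and the boundary neighbours of any interior vertex lie in one simplex. By the choice of colouring, the identifications create no loops and no multiple edges, so the triangulation is simplicial.

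For each colour class $Z$, we have replaced $|Z|$ triangles of the slicing by a connected planar surface made of triangles. So there are still $q$ quadrilaterals, and
\[
g=\sum_Z(|Z|-1)=q+2-r=q-O(\sqrt q).
\]
There is one cluster, and each edge of $M$ meets no quadrilateral or exactly two. So any solution of the $Q$--matching equations supported on these quadrilaterals is constant, and the surface satisfies both hypotheses of Corollary~\ref{cor:fundamental}.
\end{example}

\begin{example}[Surfaces with $g/f_0\to1$]\label{ex:vertices}
We first build a pseudo-manifold whose slicing has twelve quadrilaterals at every vertex, and then resolve its singular vertices.

Let $\OO=\mathbb Z[e^{2\pi i/3}]$ and $\theta=\sqrt{-3}$. The classical tessellation of $\mathbb H^3$ by regular ideal tetrahedra has vertex set $\mathbb Q(\theta)\cup\{\infty\}$ and is invariant under $\mathrm{SL}_2(\OO)$. The tetrahedra at $\infty$ lie over the unit triangles of the lattice $\OO$. Reduction modulo $\theta$ maps the vertices of each tetrahedron bijectively to $\mathbb P^1(\mathbb F_3)$. Call a reduced fraction $a/b$ positive if $\theta\mid b$, and negative otherwise, and call an edge \emph{mixed} if its ends have different signs. Each tetrahedron has exactly one face with no positive vertex. Perform a 2--3 move at every such face. Afterwards each tetrahedron has two vertices of each sign, and each mixed edge has degree $12$. The neighbours of $\infty$ are the reduced fractions $a/1$ and $a/\theta$, and the neighbours of $0$ are the fractions $1/b$.

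Let $p\ge5$ be a prime. Let $\Gamma\le\mathrm{SL}_2(\OO)$ be the torsion-free group of matrices that are the identity modulo $p$ and upper unitriangular modulo $\theta$. It is normal in the group of matrices that are upper triangular modulo $\theta$. This larger group preserves signs and has two orbits of vertices, those of $\infty$ and $0$. Acting on vectors $(a,b)$, the group $\Gamma$ preserves $a$ modulo $p$ and $b$ modulo $p\theta$; if $\theta\mid b$, it also preserves $a$ modulo $p\theta$. The units of $\OO$ are distinct modulo $p$. It follows that neither $\infty$ nor $0$ is $\Gamma$--equivalent to one of its neighbours. It also follows that two neighbours are equivalent only if they are equivalent under the stabiliser of the vertex in $\Gamma$. This stabiliser translates $a/b$ by $p\OO$ in the case of $\infty$, and $b/a$ by $p\theta\OO$ in the case of $0$.

The quotient by $\Gamma$ therefore has no loops or multiple edges. Each vertex link is the $p\times p$ triangular grid on a torus, with every triangle starred, and the grid vertices correspond to the mixed edges. So the quotient is an orientable simplicial pseudo-manifold. If it has $N$ vertices, then it has $m=Np^2/2$ mixed edges and $3m$ tetrahedra.

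In each vertex link choose two disjoint parallel grid lines $\gamma_1,\gamma_2$, of length $p$. Treat the $N$ vertices $z$ in turn. The two cycles cut the link of $z$ into annuli $A_1$ and $A_2$. Let $D_j$ be the cone on $\gamma_j$ from a new vertex $y_j$, and replace the star of $z$ by the solid torus
\[
z_1*(A_1\cup D_1\cup D_2)\ \cup\ z_2*(A_2\cup D_1\cup D_2).
\]
Give the four new vertices the sign of $z$. Their links are spheres, and the complex stays simplicial and orientable. In the link of a neighbour of $z$, only the star of $z$ is retriangulated, and a chosen cycle through $z$ can be rerouted through at most three of the new vertices. So the chosen cycles in each link stay disjoint and have length at most $3p$. Each step therefore adds at most $12p+4$ mixed edges, and every old tetrahedron survives with its signs.

We end with a closed, orientable, simplicial 3--manifold whose slicing has $q\ge3m$ and $f_0\le m+N(12p+4)=m(1+O(1/p))$. Hence $-\chi\ge q-f_0\ge(2-O(1/p))f_0$. Some component of the slicing satisfies the same inequality between $\chi$ and $f_0$, and so has $g\ge(1-O(1/p))f_0$.
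\end{example}

\end{document}
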